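# A short proof of the openness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the openness conjecture of Demailly and Kollár, and hence Berndtsson's theorem for projective manifolds, by one application of Hörmander's basic $L^2$ estimate on the product of a ball and a disc. The only other ingredients are dominated convergence, Fubini's theorem and the mean value inequality. The same construction gives strong openness and the semicontinuity theorem.

## 1. Introduction

We write psh for plurisubharmonic. Integrals over subsets of $\mathbb C^n$ are taken with respect to Lebesgue measure. We give a new proof of the following two theorems of Berndtsson.

**Theorem 1** ([B1, Theorem 1.1]). *Let $L$ be a positive line bundle over a projective manifold $X$, and let $\mu$ be a smooth volume form on $X$. Let $\phi$ be a possibly singular metric of nonnegative curvature on $L$, and let $\phi_0$ be a smooth positively curved metric on $L$. If $\int_X e^{-(\phi-\phi_0)}\,d\mu<\infty$, then there is $p>1$ such that*
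$$\int_X e^{-p(\phi-\phi_0)}\,d\mu<\infty .$$

**Theorem 2** ([B2]). *Let $u$ be psh near $0\in\mathbb C^n$. If $e^{-u}$ is integrable near $0$, then $e^{-pu}$ is integrable near $0$ for some $p>1$.*

Theorem 2 is the openness conjecture of Demailly and Kollár [DK]. Theorem 1 follows from it by compactness.

### Previous proofs

Favre and Jonsson [FJ] proved Theorem 2 in dimension two. In arbitrary dimension there are the following approaches.

- Berndtsson [B1, B2] uses his theorem on the positivity of direct image bundles.
- Guan and Zhou [GZ1] prove the more general strong openness theorem, using the Ohsawa–Takegoshi extension theorem and induction on the dimension. Hiep [Hi] simplified this argument, and Lempert [L] generalized it.
- Guan and Zhou [GZ2] and Guan [G] obtain effective versions, sharp in [G], from twisted $\bar\partial$-estimates with cut-offs along the sublevel sets of $u$.
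- Nguyen and Wang [NW] give proofs based on Berndtsson's convexity theorem and on an estimate of Donnelly–Fefferman type. Takakura [T] uses a generalized Skoda division theorem.
- Chen [C1, Lemma 3.3 and Corollary 4.2] uses Bombieri's theorem that the non-integrability locus of $e^{-cu}$ is analytic. He takes a psh function with poles on this locus, builds a cut-off from it, and applies the Donnelly–Fefferman estimate. For strong openness in this circle of ideas, see [C2, Theorem 3.1.14].

The simplest of these seem to me to be the inductive proof of Guan–Zhou and Hiep, and the proof of Chen.

### What is new

The contribution of this note is the proof. Its one non-elementary input is the following textbook theorem, on which, or on refinements of which, all the proofs in the list above also rest. We use the norm $|\sum\alpha_k\,d\bar\zeta_k|^2=\sum|\alpha_k|^2$.

**Hörmander's theorem** ([Hö, Theorem 4.4.2]). *Let $\Omega$ be a bounded pseudoconvex domain. There is a constant $C_\Omega$ with the following property. For every psh function $\Phi$ on $\Omega$ and every $\bar\partial$-closed $(0,1)$-form $\alpha$ with $\int_\Omega|\alpha|^2e^{-\Phi}<\infty$, there is $v\in L^2_{\rm loc}(\Omega)$ such that $\bar\partial v=\alpha$ and*
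$$\int_\Omega|v|^2e^{-\Phi}\le C_\Omega\int_\Omega|\alpha|^2e^{-\Phi}.$$

One can take $C_\Omega=\sup_{\zeta\in\Omega}(1+|\zeta|^2)^2$. No regularity is required of $\Phi$.

The difficulty in Theorem 2 is that $e^{-(1+\varepsilon)u}\to e^{-u}$ with no known integrable majorant. We add a variable $w$ in the unit disc $\mathbb D$ and use the weight
$$u(z)+2\max\{\varepsilon u(z),\log|w|^2\}.$$
This weight still detects the integrability of $e^{-(1+\varepsilon)u}$, but now there is an obvious majorant away from the hyperplane $w=0$. That hyperplane can be cut off at arbitrarily small cost, because a point in the plane has zero capacity.

Compared with the inductive proof, this removes both the extension theorem and the induction. Compared with Chen's proof, it removes Bombieri's theorem, the auxiliary function with poles, and the Donnelly–Fefferman estimate. No psh function is differentiated or regularized, and no complex Hessian is computed. To my knowledge this argument has not appeared before. Unlike the effective results above, it gives no explicit value of $p$.

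Two ideas are borrowed. Taking a maximum that involves an extra variable, and integrating that variable out, is in the spirit of [B1, Section 2]. The scheme of cutting off a small set, using dominated convergence elsewhere, and correcting by a $\bar\partial$-equation is that of [C1, Lemma 3.3]. The new point is the weight, which makes the small set a fixed hyperplane for every $u$.

## 2. The proof

**Proof of Theorem 2.** After subtracting a constant from $u$, choose a ball $B$ centred at $0$ on which $u\le0$ and $M:=\int_Be^{-u}<\infty$. Let $\Omega=B\times\mathbb D$. For $\varepsilon>0$ and $T\ge1$ put
$$\Phi_\varepsilon(z,w)=u(z)+2\max\{\varepsilon u(z),\log|w|^2\},\qquad \chi(w)=\min\Big\{1,\frac1T\log\frac1{|w|}\Big\}.$$
The function $\Phi_\varepsilon$ is psh and $\le 0$ on $\Omega$. The function $\chi$ is Lipschitz and equals $1$ for $|w|\le r:=e^{-T}$. Polar coordinates give
$$\int_{\mathbb D}\chi^2\le\frac{\pi}{2T^2},\qquad \int_{\mathbb D}|\bar\partial\chi|^2=\int_{r<|w|<1}\frac{1}{4T^2|w|^2}=\frac{\pi}{2T}.\tag{1}$$

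*Step 1: solve a $\bar\partial$-equation.* Fix $T$. As $\varepsilon\to0$ we have $\Phi_\varepsilon\to u$ almost everywhere. On the support of $\bar\partial\chi$ we have $e^{-\Phi_\varepsilon}\le r^{-4}e^{-u}$. By dominated convergence,
$$\int_\Omega|\bar\partial\chi|^2e^{-\Phi_\varepsilon}\longrightarrow\frac{\pi M}{2T}<\frac{2M}{T}.$$
Hence, for some $\varepsilon=\varepsilon(T)>0$, Hörmander's theorem gives $v$ on $\Omega$ with $\bar\partial v=\bar\partial\chi$ and
$$\int_\Omega|v|^2\le\int_\Omega|v|^2e^{-\Phi_\varepsilon}\le\frac{2C_\Omega M}{T}.\tag{2}$$

*Step 2: the solution does not vanish at the origin.* The function $h=\chi-v$ is holomorphic on $\Omega$. By (1) and (2), $\int_\Omega|h|^2=O(1/T)$. By the mean value inequality we can therefore fix $T$, and with it $\varepsilon$, so that $|h(0,0)|<1$. Near the origin $v=1-h$, so $|v|$ is bounded below there by a positive constant. By (2), $e^{-\Phi_\varepsilon}$ is integrable on a neighbourhood $U\times\{|w|<\rho\}\subset\Omega$ of the origin, where $0<\rho<1$.

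*Step 3: integrate out $w$.* Let $z\in U$ with $u(z)>-\infty$. The disc $\{|w|^2<\rho^2e^{\varepsilon u(z)}\}$ lies in $\{|w|<\rho\}$ and has area $\pi\rho^2e^{\varepsilon u(z)}$. On this disc $\Phi_\varepsilon(z,w)=(1+2\varepsilon)u(z)$. By Fubini's theorem,
$$\pi\rho^2\int_Ue^{-(1+\varepsilon)u}\le\int_{U\times\{|w|<\rho\}}e^{-\Phi_\varepsilon}<\infty.\qquad\blacksquare$$

**Proof of Theorem 1.** Choose coordinates and a trivialization of $L$ near a point $x\in X$. Then $\phi$ is a psh function, $\phi_0$ is locally bounded, and $\mu$ is locally comparable to Lebesgue measure. By Theorem 2, $e^{-(\phi-\phi_0)}\in L^{p_x}(U_x,\mu)$ for some neighbourhood $U_x$ of $x$ and some $p_x>1$. Cover $X$ by finitely many of the $U_x$, and let $p>1$ be the least of the corresponding $p_x$. Since $\mu$ is finite, $e^{-(\phi-\phi_0)}\in L^p(X,\mu)$. $\blacksquare$

The same deduction applies to any quasi-psh function on any compact complex manifold.

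## 3. Strong openness and semicontinuity

This section is not needed for Theorems 1 and 2. It shows that the same three steps give two further theorems that are usually derived from the Ohsawa–Takegoshi theorem.

**Proposition 3.** *Let $u,u_j\le0$ be psh functions on a ball $B$, none identically $-\infty$, with $u_j\to u$ almost everywhere. Let $f$ be holomorphic on $B$ with $M:=\int_B|f|^2e^{-u}<\infty$. Fix $N>0$ and $\delta>0$, and put*
$$m_j=\min\{1,e^{(u_j-u)/N}\}.$$
*Then there are a constant $A$ and, for all large $j$, holomorphic functions $g_j$ on $B$ such that*
$$\int_B|f-g_j|^2\le\delta,\qquad\int_B|g_j|^2\,m_j\,e^{-u_j}\le A.$$

*Proof.* Keep the notation $\Omega$, $\chi$, $T$, $r$ of Section 2, and use the psh weights
$$\Phi_j(z,w)=\max\{u_j(z),\,u(z)+N\log|w|^2\}\le0.$$
Then $\Phi_j\to u$ almost everywhere, and $e^{-\Phi_j}\le r^{-2N}e^{-u}$ on the support of $\bar\partial\chi$. As in Step 1, for all $j\ge j_0(T)$ there is $v_j$ with $\bar\partial v_j=\bar\partial(f\chi)=f\,\bar\partial\chi$ and
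$$\int_\Omega|v_j|^2\le\int_\Omega|v_j|^2e^{-\Phi_j}\le\frac{2C_\Omega M}{T}.\tag{3}$$

The function $h_j=f\chi-v_j$ is holomorphic on $\Omega$. Put $g_j(z)=f(z)-h_j(z,0)$. The mean value inequality in $w$, together with (1) and (3), gives
$$\pi\int_B|f-g_j|^2\le\int_\Omega|h_j|^2\le\frac{\pi M}{T^2}+\frac{4C_\Omega M}{T}.$$
Fix $T$ so large that the right side is at most $\pi\delta$.

Suppose that $u(z)$ and $u_j(z)$ are finite. On the disc $\{|w|^2<r^2m_j(z)\}$ we have $\Phi_j(z,w)=u_j(z)$. On the same disc, $v_j(z,\cdot)=f(z)-h_j(z,\cdot)$ is holomorphic, with value $g_j(z)$ at the centre. Apply the mean value inequality on this disc and integrate in $z$. By (3),
$$\pi r^2\int_B|g_j|^2\,m_j\,e^{-u_j}\le\frac{2C_\Omega M}{T}.\qquad\blacksquare$$

**Corollary 4** (strong openness, [GZ1]). *Let $u$ be psh and $f$ holomorphic near $0\in\mathbb C^n$, with $u\not\equiv-\infty$. If $|f|^2e^{-u}$ is integrable near $0$, then so is $|f|^2e^{-pu}$ for some $p>1$.*

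*Proof.* We may assume that $u\le0$ and $\int_B|f|^2e^{-u}<\infty$ on a ball $B$ centred at $0$. Let $\mathcal O_0$ be the ring of holomorphic germs at $0$, with maximal ideal $\mathfrak m$. The germs $g$ for which $|g|^2e^{-pu}$ is integrable near $0$ for some $p>1$ form an ideal $J$.

Apply Proposition 3 with $u_j=(1+2/j)u$ and $N=2$, so that $m_je^{-u_j}=e^{-(1+1/j)u}$. Since $\delta$ is arbitrary, $f$ is a limit in $L^2(B)$ of holomorphic functions whose germs lie in $J$. Their Taylor coefficients at $0$ converge to those of $f$.

The image of $J$ in the finite-dimensional space $\mathcal O_0/\mathfrak m^k$ is a linear subspace, hence closed. Thus $f\in J+\mathfrak m^k$ for every $k$. Since $\mathcal O_0$ is a Noetherian local ring, Krull's intersection theorem gives $\bigcap_k(J+\mathfrak m^k)=J$. Hence $f\in J$. $\blacksquare$

The next statement is the semicontinuity theorem of [DK], in the form it takes when combined with openness (see also [Hi]).

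**Corollary 5.** *Let $u_j$ and $u$ be psh on a domain in $\mathbb C^n$, with $u_j\to u$ in $L^1_{\rm loc}$. If $e^{-u}$ is locally integrable, then $\int_K|e^{-u_j}-e^{-u}|\to0$ for every compact subset $K$ of the domain.*

*Proof.* It suffices to work near one point. By the mean value inequality the $u_j$ are locally uniformly bounded above. After subtracting a constant and using Theorem 2, we may assume that $u,u_j\le0$ and $\int_Be^{-pu}<\infty$, for some ball $B$ centred at the point and some $p>1$.

Let $B'$ be the concentric ball of half the radius. We prove convergence in $L^1(B')$. Every subsequence of $(u_j)$ has a further subsequence converging to $u$ almost everywhere, so we may assume that $u_j\to u$ almost everywhere.

Choose $N$ so that $q:=p(1-1/N)>1$, and apply Proposition 3 to $pu_j\to pu$ with $f=1$. For $\delta$ small enough, the mean value inequality gives $|g_j|\ge1/2$ on $B'$. Since $u,u_j\le0$, we have $m_j\ge e^{pu_j/N}$. Therefore
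$$\int_{B'}e^{-qu_j}\le4A$$
for all large $j$. These functions $e^{-u_j}$ are thus uniformly integrable on $B'$, and Vitali's convergence theorem completes the proof. $\blacksquare$

## References

[B1] B. Berndtsson, *The openness conjecture for projective manifolds*, arXiv:1305.0544.

[B2] B. Berndtsson, *The openness conjecture for plurisubharmonic functions*, arXiv:1305.5781.

[C1] B.-Y. Chen, *Parameter dependence of the Bergman kernels*, arXiv:1506.01146.

[C2] B.-Y. Chen, *Lectures on Bergman Theory (The first part)*, arXiv:2611.22347.

[DK] J.-P. Demailly and J. Kollár, *Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds*, Ann. Sci. École Norm. Sup. (4) **34** (2001), 525–556.

[FJ] C. Favre and M. Jonsson, *Valuations and multiplier ideals*, J. Amer. Math. Soc. **18** (2005), 655–684.

[G] Q. Guan, *A sharp effectiveness result of Demailly's strong openness conjecture*, Adv. Math. **348** (2019), 51–80.

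[GZ1] Q. Guan and X. Zhou, *A proof of Demailly's strong openness conjecture*, Ann. of Math. (2) **182** (2015), 605–616.

[GZ2] Q. Guan and X. Zhou, *Effectiveness of Demailly's strong openness conjecture and related problems*, Invent. Math. **202** (2015), 635–676.

[Hi] Pham Hoang Hiep, *The weighted log canonical threshold*, arXiv:1401.4833.

[Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[L] L. Lempert, *Modules of square integrable holomorphic germs*, arXiv:1404.0407.

[NW] T. T. H. Nguyen and X. Wang, *A Hilbert bundle approach to the sharp strong openness theorem and the Ohsawa–Takegoshi extension theorem*, arXiv:2111.08422.

[T] M. Takakura, *A generalized $L^2$ division theorem and the strong openness property of multiplier ideal sheaves*, arXiv:2609.36420.
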